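\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A short proof of exponential mixing of geodesic flows\\ for geometrically finite hyperbolic manifolds}
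\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Pan proved that the geodesic flow of a geometrically finite hyperbolic manifold with cusps is exponentially mixing for the Bowen--Margulis--Sullivan measure. We give a short proof of their theorem, in every dimension and for every critical exponent. The Markov coding is replaced by a partition of unity on the limit set, which comes from a finite cover. The Dolgopyat-type estimate is deduced from the uniform convexity of $L^q$ for a large $q$, using a single application of the transfer operator.
\end{abstract}

\section{Introduction}

\subsection{Exponential mixing of the geodesic flow}

Let $\Gamma$ be a discrete subgroup of $\operatorname{SO}(d+1,1)^\circ$, acting by isometries on the hyperbolic space $\HH^{d+1}$. We assume that $\Gamma$ is non-elementary, torsion-free and geometrically finite, and we write $\delta$ for its critical exponent. The manifold $M=\Gamma\backslash\HH^{d+1}$ may have cusps of any rank. Let $(\calG_t)_{t\in\R}$ be the geodesic flow on $\T^1(M)$, and let $m$ be the Bowen--Margulis--Sullivan (BMS) probability measure. We give a new proof of the following theorem.

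\begin{thm}\label{thm:main}
There is $\eta>0$ such that, for all $\phi,\psi\in C^1(\T^1(M))$ and all $t>0$,
\[
\int_{\T^1(M)}\phi\cdot\psi\circ\calG_t\dd m=m(\phi)\,m(\psi)+O\big(\|\phi\|_{C^1}\|\psi\|_{C^1}e^{-\eta t}\big).
\]
The implied constant depends only on $\Gamma$. The functions need not have compact support.
\end{thm}

The measure $m$ is finite by Sullivan \cite{Sul84} and mixing by Rudolph \cite{Rud}. Without cusps, Theorem~\ref{thm:main} goes back to Naud \cite{Nau} and Stoyanov \cite{Sto}, who extended the method of Dolgopyat \cite{Dol}; see also Sarkar--Winter \cite{SW}. Mohammadi--Oh \cite{MO} and Edwards--Oh \cite{EO} used representation theory to treat the range $\delta>d/2$. The general case with cusps is the main theorem of Li--Pan \cite{LP}. Their proof constructs a countable Markov coding, which was later used for frame flows \cite{LPS} and adapted to higher rank \cite{KOP}. Khalil \cite{Kha} found a second approach, valid for all rank one symmetric spaces. It uses anisotropic Banach spaces, a Margulis function and a flattening theorem from additive combinatorics.

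\subsection{On the proof of the main theorem}

As in \cite{LP}, we decompose the Patterson--Sullivan (PS) measure $\mu$ on the limit set $\Lambda$ by means of contracting elements of $\Gamma$, and we estimate the resulting transfer operator at high frequency. Both steps become much shorter.

Li and Pan tile a region of the boundary, up to a null set, by disjoint images of itself. Their main labour is to keep the tiles disjoint and to show that the untiled part shrinks exponentially. A transfer operator does not require disjointness. We only look for Lipschitz functions $\omega_\gamma\ge0$, each supported where $\gamma$ contracts, such that
\[
\sum_\gamma\omega_\gamma\circ\gamma^{-1}=1\quad\mu\text{-a.e.},
\qquad\text{and we put}\qquad
L_su=\sum_\gamma\omega_\gamma\,|\gamma'|^{\delta+s}\,u\circ\gamma .
\]
Near a conical point one element of $\Gamma$ is enough, and near a parabolic point one coset of a parabolic subgroup is enough. Finitely many such neighbourhoods cover $\Lambda$. The exponential tail property is then just the convergence of the Poincar\'e series of the parabolic subgroups slightly below $\delta$.

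At high frequency $s=ib$ we measure a function, and its difference quotients at scale $1/|b|$, in $L^q(\mu)$ for a large $q$. If $1-L_{ib}$ is nearly singular, uniform convexity gives a function $f$ with $f\approx|\gamma'|^{ib}f\circ\gamma$ for each fixed branch $\gamma$. Composition with $\gamma$ multiplies the $L^q$ norm of a difference quotient by at most about $|\gamma'|^{1-\delta/q}$. This is small when $q>\delta$ and $\gamma$ is long. So the local oscillation of $f$ must be that of $|\gamma'|^{ib}$, and different branches prescribe different oscillations. This contradiction replaces the invariant cones, the Dolgopyat operators and their iteration. Finally, a renewal identity links $L_s$ directly to the geodesic flow. We need no suspension flow, no estimate for the PS measure near hyperplanes, and no reduction to Zariski dense groups.

The results we quote are the classical structure theory of geometrically finite groups, the global measure formula for $\mu$, the finiteness and qualitative mixing of $m$, Hennion's theorem and the analytic Fredholm theorem. No result of \cite{LP} or \cite{Kha} is used. The argument does not give an explicit $\eta$, nor a Markov coding.

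Several ideas are borrowed. Covering a limit set by expanding neighbourhoods is due to Sullivan \cite{Sul85}. The version with parabolic cosets appears in the work of Weisman \cite{Wei} and Mann--Manning--Weisman \cite{MMW} on stability. Overlapping decompositions of PS measures occur in Connell--Muchnik \cite{CM} and in the appendix of \cite{LNP}. Cancellation from uniform non-integrability (UNI) and a doubling measure is the principle of \cite{Dol,Nau,Sto}. As in \cite{LP}, we get UNI from the position of the points $\gamma^{-1}o$, and doubling from the global measure formula. Arguing through approximate eigenfunctions goes back to \cite{Dol2}, and our norm is in the spirit of Haj{\l}asz's Sobolev spaces \cite{Haj}. The use of Laplace transforms and renewal equations follows Pollicott \cite{Pol} and Lalley \cite{Lal}.

\medskip
\textbf{Organization of the paper.}
\begin{itemize}
\item Section~\ref{sec:pre} recalls the geometric background.
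\item Section~\ref{sec:flow} states the partition of unity (Proposition~\ref{prop:partition}) and the resolvent estimate (Theorem~\ref{thm:resolvent}), and deduces Theorem~\ref{thm:main}.
\item Section~\ref{sec:measure} proves two measure estimates.
\item Section~\ref{sec:partition} constructs the partition of unity and verifies UNI.
\item Section~\ref{sec:spectral} proves the resolvent estimate.
\end{itemize}

\textbf{Notation.} We write $f\ll g$ if $f\le Cg$, where $C$ depends only on $\Gamma$ and on choices made once and for all. We write $f\asymp g$ if $f\ll g\ll f$. A complex parameter is always written $s=\sigma+ib$. The norm $\|u\|_{\Lip}$ is the sum of the supremum norm $|u|_\infty$ and the Lipschitz constant of $u$.

\section{Preliminaries on hyperbolic space and the PS measure}\label{sec:pre}

\subsection{Hyperbolic space}

We use the unit ball model in $\R^{d+1}$, with centre $o$ and boundary $\Sph^d$. The Euclidean distance is $|x-y|$ and the hyperbolic distance is $\dist$. The Busemann function is $\beta_x(z,z')=\lim_{w\to x}(\dist(z,w)-\dist(z',w))$. For an isometry $\gamma$, put
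\[
a_\gamma=\gamma^{-1}o,\qquad \ell(\gamma)=\dist(o,\gamma o).
\]
Then $e^{-\ell(\gamma)}\le1-|a_\gamma|^2\le4e^{-\ell(\gamma)}$, and for $x,y\in\Sph^d$,
\begin{equation}\label{eq:mobius}
|\gamma'(x)|=e^{-\beta_x(a_\gamma,o)}=\frac{1-|a_\gamma|^2}{|x-a_\gamma|^2},
\qquad
|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2 .
\end{equation}

Give $\T^1(\HH^{d+1})$ the Sasaki metric, and let $\pi$ be the base point map. The Hopf coordinates $(x,y,\tau)$ of a vector $v$ are its forward endpoint $x$, its backward endpoint $y$, and $\tau=\beta_x(o,\pi v)$. In these coordinates,
\begin{equation}\label{eq:hopf}
\calG_t(x,y,\tau)=(x,y,\tau+t),\qquad
\gamma(x,y,\tau)=(\gamma x,\gamma y,\tau-\log|\gamma'(x)|).
\end{equation}
The vectors $(x,-x,t)$ with $t\ge0$ are tangent to the ray from $o$ to $x$.

\begin{lem}\label{lem:hopf}
\begin{enumerate}
\item The distance between $(x,y,\tau)$ and $(x,-x,\tau)$ is $\ll e^{-\tau}/|x-y|$.
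\item If $v=(x,y,\tau)$ and $\dist(o,\pi v)\le R$, then $|\tau|\le R$ and $|x-y|\ge e^{-R}$, and the derivative of $v$ with respect to $x$ has norm $\ll e^{4R}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Pass to the upper half-space, sending $x$ to $\infty$ and $o$ to $(0,1)$. Then $-x$ goes to $0$, and $y$ goes to a point of norm $|x+y|/|x-y|$. Both vectors point upwards at height $e^\tau$. Join them along a horizontal segment.

(2) Busemann functions are $1$-Lipschitz, so $|\tau|\le R$. In the hyperboloid model, the base point and the direction of $v$ are
\[
\tfrac12e^{\tau}(1,x)\pm2e^{-\tau}|x-y|^{-2}(1,y)\in\R^{d+2}.
\]
The first coordinate of the base point gives $\cosh R\ge2/|x-y|$. The Euclidean derivatives of these two vectors in $x$ are therefore $\ll e^{4R}$. The Sasaki metric is at most a constant times the Euclidean metric on such pairs.
\end{proof}

\subsection{Geometrically finite groups and their cusps}

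The limit set $\Lambda\subset\Sph^d$ is the set of accumulation points of $\Gamma o$. As $\Gamma$ is non-elementary, it contains a loxodromic element, $\Lambda$ has no isolated point, and every $\Gamma$-orbit in $\Lambda$ is dense. After a conjugation, $o$ lies in the closed convex hull $\hull(\Lambda)\subset\HH^{d+1}$. For $x\in\Lambda$, put $B(x,r)=\{x'\in\Lambda:|x-x'|<r\}$.

Geometric finiteness is used in the following form \cite{Bow}.
\begin{itemize}
\item There are finitely many orbits of parabolic points. There is a $\Gamma$-invariant family of open horoballs $H_p\not\ni o$ with disjoint closures, one at each parabolic point $p$. Every point of $\hull(\Lambda)\setminus\bigcup_pH_p$ lies within a fixed distance $R_0$ of $\Gamma o$.
\item The stabilizer $\Gamma_p$ acts properly discontinuously and cocompactly on $\Lambda\setminus\{p\}$, and its orbits in $\HH^{d+1}$ accumulate only at $p$. It is virtually $\Z^{k(p)}$, where $k(p)\ge1$ is the rank of $p$.
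\end{itemize}
The critical exponent of $\Gamma_p$ is $k(p)/2$, and $k(p)/2<\delta$ \cite{Bea,DOP}. We may thus fix $\eps$ with $0<\eps<\min\{1/4,\delta/2\}$ such that
\begin{equation}\label{eq:parabolic}
\sum_{\gamma\in\Gamma_p}e^{-(\delta-2\eps)\ell(\gamma)}<\infty\qquad\text{for every parabolic point }p.
\end{equation}

\subsection{The PS and BMS measures}

The PS measure $\mu$ is the probability measure on $\Lambda$ that satisfies
\begin{equation}\label{eq:conformal}
\int f\dd\mu=\int|\gamma'|^\delta\,f\circ\gamma\dd\mu\qquad(\gamma\in\Gamma)
\end{equation}
for all bounded Borel functions $f$. For $x\in\Lambda$ and $t\ge0$, let $z=\pi(x,-x,t)$. Put $J(x,t)=(k(p)-\delta)\dist(z,\partial H_p)$ if $z\in H_p$, and $J(x,t)=0$ if $z$ lies in no horoball. The global measure formula of Sullivan \cite{Sul84} and Stratmann--Velani \cite[Theorem 2]{SV} (see also \cite{Fra}) says that
\begin{equation}\label{eq:gmf}
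\mu(B(x,e^{-t}))\asymp e^{-\delta t+J(x,t)} .
\end{equation}

The BMS measure $m$ is induced by the $\Gamma$-invariant measure
\[
\mathrm d\tilde m=c_\Gamma\,|x-y|^{-2\delta}\dd\mu(x)\dd\mu(y)\dd\tau
\]
on $\T^1(\HH^{d+1})$, where $c_\Gamma$ gives $m$ total mass one. The flow is mixing \cite{Rud,Bab}: for $\phi,\psi\in L^2(m)$, we have $\int\phi\cdot\psi\circ\calG_t\dd m\to m(\phi)m(\psi)$ as $t\to\infty$.

\section{The geodesic flow and the transfer operator}\label{sec:flow}

Given $c\in(0,1)$ and $\gamma\in\Gamma$, define
\[
\Delta_\gamma=\{x\in\Lambda:|x-a_\gamma|>c\},\qquad
\lambda_\gamma=\frac{2(1-|a_\gamma|^2)}{c^2},\qquad
\theta_\gamma(x,x')=\log\frac{|\gamma'(x')|}{|\gamma'(x)|}.
\]
Let $x\in\Delta_\gamma$, and suppose that $x'\in\Delta_\gamma$ or $|x-x'|\le c/2$. Then $|x'-a_\gamma|\ge c/2$, and \eqref{eq:mobius} gives
\begin{equation}\label{eq:distortion}
\frac{c^2}{8}\lambda_\gamma\le|\gamma'(x)|\le\lambda_\gamma,\qquad
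|\gamma x-\gamma x'|\le\lambda_\gamma|x-x'|,\qquad
|\theta_\gamma(x,x')|\le\frac4c|x-x'| .
\end{equation}

The next two statements are proved in Section~\ref{sec:partition}.

\begin{prop}[Partition of unity]\label{prop:partition}
For every small enough $c$, there are a set $\calH\subset\Gamma$ with finite complement and Lipschitz functions $\omega_\gamma:\Lambda\to[0,1]$, $\gamma\in\calH$, such that:
\begin{enumerate}
\item $\sum_{\gamma\in\calH}\omega_\gamma(\gamma^{-1}\xi)=1$ for all but finitely many $\xi\in\Lambda$;
\item $\{\omega_\gamma>0\}=\Delta_\gamma$;
\item $\sum_{\gamma\in\calH}\lambda_\gamma^{\delta+1/2}\le c^2/16$, and in particular $\lambda_\gamma<1$;
\item $\sum_{\gamma\in\calH}\|\omega_\gamma\|_{\Lip}\,\lambda_\gamma^{\delta-2\eps}<\infty$.
\end{enumerate}
\end{prop}

\begin{lem}[UNI]\label{lem:uni}
For every small enough $c$, there are $c_1>0$ and $N\ge1$ with the following property. For every $\lambda>0$ there is a set $F_\lambda\subset\{\gamma\in\Gamma:\lambda_\gamma<\lambda\}$ with at most $N$ elements such that, whenever $x,x'\in\Lambda$ and $0<|x-x'|\le c/2$, some $\gamma_1,\gamma_2\in F_\lambda$ satisfy
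\[
|x-a_{\gamma_1}|\ge3c,\qquad|x-a_{\gamma_2}|\ge3c,\qquad
|\theta_{\gamma_1}(x,x')-\theta_{\gamma_2}(x,x')|\ge c_1|x-x'| .
\]
\end{lem}

Fix $c<\frac12\operatorname{diam}\Lambda$ for which both statements hold, and fix $\calH$ and the $\omega_\gamma$. Note that $F_\lambda\subset\calH$ when $\lambda$ is small. For $|\sigma|<\eps$, define the transfer operator
\[
L_su(x)=\sum_{\gamma\in\calH}\omega_\gamma(x)\,|\gamma'(x)|^{\delta+s}\,u(\gamma x),\qquad x\in\Lambda .
\]
The measure $\mu$ has no atoms (Lemma~\ref{lem:balls}). So \eqref{eq:conformal} and Proposition~\ref{prop:partition}(1) give
\begin{equation}\label{eq:dual}
\int L_0f\dd\mu=\int f\dd\mu\qquad\text{for all bounded Borel }f.
\end{equation}

\begin{thm}[Resolvent estimate]\label{thm:resolvent}
There are $\eta_0\in(0,\eps)$ and $b_0>0$ such that the operator $(1-L_s)^{-1}$ on $\Lip(\Lambda)$ is meromorphic in a neighbourhood of the strip $|\sigma|\le\eta_0$, and all its poles in this strip lie on the imaginary axis. Moreover,
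\[
|(1-L_s)^{-1}u|_\infty\ll(1+|b|)\,\|u\|_{\Lip}
\]
at all points of the strip with $|\sigma|=\eta_0$ or $|b|\ge b_0$.
\end{thm}

\begin{lem}[Measure of the cusps]\label{lem:cusp}
For $R\ge0$, we have $m\{v:\dist(\pi v,\Gamma o)>R\}\ll e^{-\eps R}$.
\end{lem}

These are proved in Sections~\ref{sec:spectral} and~\ref{sec:measure} respectively. We now deduce Theorem~\ref{thm:main}.

\subsection{A renewal identity}

Let $\|\psi\|_{C^1}\le1$, and view $\psi$ as a $\Gamma$-invariant function on $\T^1(\HH^{d+1})$. For $x\in\Lambda$, put
\[
\Psi(x,t)=\one_{t\ge0}\,\psi(x,-x,t),\qquad
\hat\Psi_s(x)=\int_\R e^{-st}\Psi(x,t)\dd t\quad(\sigma>0).
\]
A hat will always denote this Laplace transform in $t$.

\begin{lem}\label{lem:renewal}
There is a holomorphic family $(\Theta_s)_{|\sigma|<\eps}$ of linear functionals on $C(\Lambda)$ such that $|\Theta_s(u)|\ll|u|_\infty$ and
\[
\int(u-L_su)\,\hat\Psi_s\dd\mu=\Theta_s(u)\qquad\text{for }0<\sigma<\eps .
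\]
\end{lem}

\begin{proof}
Let $\gamma\in\calH$ and $x\in\Delta_\gamma$. Put $\rho=-\log|\gamma'(x)|>0$ and
\[
Z_\gamma(x,t)=\Psi(\gamma x,t)-\Psi(x,t-\rho).
\]
This vanishes for $t<0$ and is bounded by $1$ for $t<\rho$. Let $y=\gamma^{-1}(-\gamma x)$. Since $|\gamma x-\gamma y|=2$, \eqref{eq:mobius} gives
\[
|x-y|=\frac{2\,|x-a_\gamma|\,|y-a_\gamma|}{1-|a_\gamma|^2}\ge|x-a_\gamma|>c .
\]
For $t\ge\rho$ we have $\Psi(\gamma x,t)=\psi(x,y,t-\rho)$ by \eqref{eq:hopf}, so $|Z_\gamma(x,t)|\ll e^{-(t-\rho)}$ by Lemma~\ref{lem:hopf}(1). Hence $\hat Z_{\gamma,s}(x)$ is holomorphic in $|\sigma|<\eps$, and $|\hat Z_{\gamma,s}(x)|\ll e^{\eps\rho}=|\gamma'(x)|^{-\eps}$. By Proposition~\ref{prop:partition}(4),
\[
\Theta_s(u)=\sum_{\gamma\in\calH}\int\omega_\gamma\,|\gamma'|^\delta\,(u\circ\gamma)\,\hat Z_{\gamma,s}\dd\mu
\]
is holomorphic and $\ll|u|_\infty$ in modulus. For $\sigma>0$ we have $\hat Z_{\gamma,s}=\hat\Psi_s\circ\gamma-|\gamma'|^s\hat\Psi_s$. The identity now follows from \eqref{eq:dual} with $f=u\hat\Psi_s$.
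\end{proof}

\subsection{Exponential mixing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m(\psi)=0$, that $\|\phi\|_{C^1},\|\psi\|_{C^1}\le1$, and that $t$ is large. Put $\calC(t)=\int\phi\cdot\psi\circ\calG_t\dd m$. This is a $1$-Lipschitz function of $t$. Let $R\ge1$ be a parameter.

\emph{Step 1: cutting off the cusps.} On $\HH^{d+1}$ define
\[
\chi_0(z)=\min\{1,(R-\dist(o,z))_+\},\qquad
\chi=\frac{\chi_0}{\max\{1,\sum_{\gamma\in\Gamma}\chi_0\circ\gamma\}} .
\]
Near any point, the sum has at most $\#\{\gamma:\ell(\gamma)\le2R+2\}\ll e^{2(\delta+1)R}$ nonzero terms. So the Lipschitz constant of $\chi$ is $\ll e^{2(\delta+1)R}$. The function $\sum_\gamma\chi\circ\gamma$ takes values in $[0,1]$ and equals $1$ within distance $R-1$ of $\Gamma o$. Put $\varphi=\phi\cdot\chi\circ\pi$ and $\calC_R(t)=\int\varphi\cdot\psi\circ\calG_t\dd\tilde m$. Folding this integral onto $\T^1(M)$, we get $\int|\varphi|\dd\tilde m\le1$. By Lemma~\ref{lem:cusp} and by mixing, we also get
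\begin{equation}\label{eq:cutoff}
|\calC(t)-\calC_R(t)|\ll e^{-\eps R},\qquad\lim_{t\to\infty}\calC_R(t)=0 .
\end{equation}

\emph{Step 2: integrating out the backward endpoint.} Put
\[
U(x,\tau)=c_\Gamma\int\frac{\varphi(x,y,\tau)}{|x-y|^{2\delta}}\dd\mu(y),\qquad
I(t)=\iint U(x,\tau)\,\Psi(x,t+\tau)\dd\tau\dd\mu(x).
\]
On the support of $\varphi$ we have $|\tau|\le R$ and $|x-y|\ge e^{-R}$. So Lemma~\ref{lem:hopf}(1) gives
\begin{equation}\label{eq:radial}
|\calC_R(t)-I(t)|\ll e^{2R-t}\qquad(t\ge R).
\end{equation}
By Lemma~\ref{lem:hopf}(2), $U_s=\int e^{s\tau}U(\cdot,\tau)\dd\tau$ is an entire function of $s$ with values in $\Lip(\Lambda)$, and $\|U_s\|_{\Lip}\ll e^{AR}$ for $|\sigma|\le1$. Here $A>0$ depends only on $\delta$.

\emph{Step 3: shifting the contour.} The function $I$ is bounded and vanishes for $t<-R$. For $0<\sigma\le\eta_0$, Lemma~\ref{lem:renewal} gives
\[
\hat I(s)=\int U_s\hat\Psi_s\dd\mu=\Theta_s\big((1-L_s)^{-1}U_s\big).
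\]
By Theorem~\ref{thm:resolvent}, this continues $\hat I$ meromorphically to $|\sigma|\le\eta_0$, with poles only on the imaginary axis. But $I(t)\to0$ by \eqref{eq:cutoff} and \eqref{eq:radial}, so $\sigma\hat I(\sigma+ib)\to0$ as $\sigma\downarrow0$. Thus $\hat I$ has no pole in the strip. It satisfies $|\hat I(s)|\ll e^{AR}(1+|b|)$ when $|\sigma|=\eta_0$ or $|b|\ge b_0$.

Fix a smooth probability density $\zeta$ supported in $[-1,1]$, and put $\zeta_R(t)=e^R\zeta(e^Rt)$. Then $|\hat\zeta_R(s)|\ll(1+e^{-R}|b|)^{-3}$ in the strip. Apply Laplace inversion on the line $\sigma=\eta_0$ and move the line to $\sigma=-\eta_0$. This gives
\[
|I*\zeta_R(t)|=\frac1{2\pi}\Big|\int_{\sigma=-\eta_0}e^{st}\hat I(s)\hat\zeta_R(s)\dd s\Big|\ll e^{(A+2)R-\eta_0t}.
\]
Since $|\calC-\calC*\zeta_R|\le e^{-R}$, we conclude from \eqref{eq:cutoff} and \eqref{eq:radial} that
\[
|\calC(t)|\ll e^{-\eps R}+e^{2R-t}+e^{(A+2)R-\eta_0t}\qquad(t\ge R+1).
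\]
The choice $R=\eta_0t/(A+3)$ proves the theorem with $\eta=\eps\eta_0/(A+3)$.
\end{proof}

\section{Measure estimates}\label{sec:measure}

Both estimates in this section are well known. We include the short deductions.

\begin{lem}[Doubling and growth]\label{lem:balls}
There is $\alpha>0$ such that, for $x\in\Lambda$ and $0<r\le r'\le1$,
\[
(r/r')^{2\delta}\ll\frac{\mu(B(x,r))}{\mu(B(x,r'))}\ll(r/r')^{\alpha},
\qquad\text{and}\qquad\mu(B(x,r))\gg r^{2\delta}.
\]
In particular, $\mu$ has no atoms and its support is $\Lambda$.
\end{lem}

\begin{proof}
Since $0<k(p)<2\delta$, there is $\alpha\in(0,\delta]$ with $|k(p)-\delta|\le\delta-\alpha$ for all $p$. So $t\mapsto J(x,t)$ is $(\delta-\alpha)$-Lipschitz, and $J(x,0)=0$. Now apply \eqref{eq:gmf}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cusp}]
We follow the computation in \cite{DOP}, and may assume that $R$ is large. Let $p$ run over representatives of the orbits of parabolic points. Choose compact sets $K_p\subset\Lambda\setminus\{p\}$ with $\Gamma_pK_p=\Lambda\setminus\{p\}$. Almost every vector in question has a lift $(x,y,\tau)$ based in one of these $H_p$, with $y\in K_p$ and $x\in\gamma K_p$ for some $\gamma\in\Gamma_p$.

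View $H_p$ as the region above height $1$ in the upper half-space. A semicircle that meets $H_p$ crosses $\partial H_p$ at horizontal distance at most $1$ from its endpoints. So our geodesic enters $H_p$ at bounded distance from $o$ and leaves at bounded distance from $\gamma o$. It spends time $\ell(\gamma)+O(1)$ in $H_p$, and therefore $\ell(\gamma)\ge2R-O(1)\ge R$. For such $\gamma$, both $a_\gamma$ and $\gamma K_p$ are close to $p$. Hence $|x-y|\gg1$, and $\mu(\gamma K_p)\ll e^{-\delta\ell(\gamma)}$ by \eqref{eq:mobius} and \eqref{eq:conformal}. By \eqref{eq:parabolic}, the measure to be estimated is
\[
\ll\sum_p\ \sum_{\gamma\in\Gamma_p,\ \ell(\gamma)\ge R}\ell(\gamma)e^{-\delta\ell(\gamma)}\ll e^{-\eps R}.\qedhere
\]
\end{proof}

\section{A partition of unity on the limit set}\label{sec:partition}

\subsection{Local regions}

\begin{lem}\label{lem:local}
The following holds for every small enough $c$. Let $\calH\subset\Gamma$ have finite complement, and let $\xi\in\Lambda$. Then there are an open neighbourhood $V$ of $\xi$ in $\Lambda$, a set $S\subset\calH$ and a Lipschitz function $\vartheta:\Lambda\to[0,1]$ such that
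\[
\operatorname{supp}\vartheta\subset\bigcap_{\gamma\in S}\Delta_\gamma,\qquad
\sum_{\gamma\in S}\vartheta\circ\gamma^{-1}=1\ \text{ on }V\setminus\{\xi\},\qquad
\sum_{\gamma\in S}\lambda_\gamma^{\delta-2\eps}<\infty .
\]
\end{lem}

\begin{proof}
For each of the finitely many representatives $p$ of the parabolic orbits, choose a Lipschitz function $\vartheta_p\ge0$ with compact support in $\Lambda\setminus\{p\}$ such that $\sum_{\gamma\in\Gamma_p}\vartheta_p\circ\gamma^{-1}=1$ on $\Lambda\setminus\{p\}$. To get one, take a bump function that is positive on $K_p$ and divide it by the locally finite sum of its translates. Let $c$ be smaller than $e^{-R_0}$ and than the distance from each $p$ to $\operatorname{supp}\vartheta_p$.

Suppose that $\xi$ is not parabolic. The ray from $o$ to $\xi$ lies in $\hull(\Lambda)$ and leaves every horoball that it enters. So it passes within $R_0$ of $\gamma o$ for infinitely many $\gamma$. Take one such $\gamma$ in $\calH$, and put $x=\gamma^{-1}\xi$. Then
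\[
\beta_x(a_\gamma,o)=\beta_\xi(o,\gamma o)\ge\ell(\gamma)-2R_0 ,
\]
so \eqref{eq:mobius} gives $|x-a_\gamma|\ge e^{-R_0}>c$. Take $S=\{\gamma\}$, and let $\vartheta$ be supported in $\Delta_\gamma$ and equal to $1$ near $x$.

Suppose that $\xi=gp$, where $g\in\Gamma$ and $p$ is a representative. Take $\vartheta=\vartheta_p$, so that $\sum_{\gamma\in g\Gamma_p}\vartheta\circ\gamma^{-1}=1$ on $\Lambda\setminus\{\xi\}$. As $\gamma\to\infty$ in $g\Gamma_p$, we have $a_\gamma\to p$. So the set
\[
S=\{\gamma\in g\Gamma_p\cap\calH:\operatorname{supp}\vartheta\subset\Delta_\gamma\}
\]
omits only finitely many elements of $g\Gamma_p$. The omitted terms $\vartheta\circ\gamma^{-1}$ all vanish on some neighbourhood $V$ of $\xi$. The series converges by \eqref{eq:parabolic}.
\end{proof}

\subsection{Gluing}

We use the following form of the product rule. If $f\in\Lip(\Lambda)$ vanishes outside a set $\Delta$, then
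\begin{equation}\label{eq:product}
\|fg\|_{\Lip}\le\|f\|_{\Lip}\,\|g|_\Delta\|_{\Lip}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Let $c$ be as in Lemma~\ref{lem:local}. The series $\sum_{\gamma\in\Gamma}\lambda_\gamma^{\delta+1/2}$ converges by the definition of $\delta$. Removing finitely many elements from $\Gamma$ gives a set $\calH$ that satisfies (3).

By compactness, finitely many of the neighbourhoods in Lemma~\ref{lem:local} cover $\Lambda$. Denote the corresponding data by $(\xi_j,V_j,S_j,\vartheta_j)$. Take a Lipschitz partition of unity $(\chi_j)$ subordinate to $(V_j)$, and put
\[
\omega^0_\gamma=\sum_{j:\ \gamma\in S_j}\vartheta_j\cdot\chi_j\circ\gamma\qquad(\gamma\in\calH).
\]
These functions take values in $[0,1]$, and $\sum_\gamma\omega^0_\gamma\circ\gamma^{-1}=\sum_j\chi_j=1$ away from the points $\xi_j$. Each $\omega_\gamma^0$ vanishes outside $\Delta_\gamma$. Since $\gamma$ is $1$-Lipschitz on $\Delta_\gamma$, \eqref{eq:product} gives $\|\omega^0_\gamma\|_{\Lip}\ll1$. Also $\omega^0_\gamma=0$ unless $\gamma\in\bigcup_jS_j$. So the $\omega_\gamma^0$ satisfy (1) and (4).

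To obtain (2) as well, we give every element of $\calH$ a small weight. Put $\omega^1_\gamma(x)=t_\gamma(|x-a_\gamma|-c)_+$, where the $t_\gamma>0$ are so small that
\[
\sum_{\gamma\in\calH}\big(\|\omega^1_\gamma\|_{\Lip}+\|\omega^1_\gamma\circ\gamma^{-1}\|_{\Lip}\big)\le1 .
\]
Then $\Sigma=\sum_\gamma\omega^1_\gamma\circ\gamma^{-1}$ is Lipschitz with values in $[0,1]$. Define
\[
\omega_\gamma=\omega^1_\gamma+(1-\Sigma\circ\gamma)\,\omega^0_\gamma .
\]
We have $0\le\omega_\gamma\le1$ because $\omega^1_\gamma\le\Sigma\circ\gamma$. The sum in (1) is $\Sigma+(1-\Sigma)=1$. Property (2) is clear, and (4) follows from \eqref{eq:product}.
\end{proof}

\subsection{Verifying UNI}

\begin{proof}[Proof of Lemma~\ref{lem:uni}]
Choose an affine basis $Y_1\subset\Lambda$ of the affine span of $\Lambda$ in $\R^{d+1}$. As $\Lambda$ has no isolated point, a small perturbation gives a second affine basis $Y_2\subset\Lambda$ disjoint from $Y_1$. Let $8c$ be less than the distance between $Y_1$ and $Y_2$.

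Given $x$ and $x'$, let $Y$ be one of these two sets at distance at least $4c$ from $x$. Put
\[
Q(a)=\frac{|x-a|^2}{|x'-a|^2},\qquad\text{so that}\qquad\theta_\gamma(x,x')=\log Q(a_\gamma).
\]
Pick $y_1\in Y$. On the unit sphere, the function $P(y)=|x-y|^2-Q(y_1)|x'-y|^2$ agrees with an affine function. An affine function on the span of $\Lambda$ is determined by its values on $Y$, so its Lipschitz constant is $\ll$ its largest absolute value on $Y$. Therefore
\[
|x-x'|^2\le(1+Q(y_1))\,|x-x'|^2=P(x')-P(x)\ll|x-x'|\max_Y|P| .
\]
So some $y_2\in Y$ satisfies $|x-x'|\ll|P(y_2)|\le4|Q(y_2)-Q(y_1)|$. Since $Q\le4$ on $Y$, we get
\[
|\log Q(y_1)-\log Q(y_2)|\ge2c_1|x-x'|,
\]
where $c_1>0$ depends only on $Y_1$ and $Y_2$.

At points $a$ within distance $c$ of $Y$, the gradient of $\log Q$ has norm
\[
\frac{2|x-x'|}{|x-a|\,|x'-a|}\le\frac{|x-x'|}{c^2}.
\]
Each $y\in Y_1\cup Y_2$ is a limit point, so there is $\gamma_y\in\Gamma$ with $\lambda_{\gamma_y}<\lambda$ and $|a_{\gamma_y}-y|\le\min\{c,c_1c^2/2\}$. Let $F_\lambda$ consist of these elements. The pair $\gamma_{y_1},\gamma_{y_2}$ has the required properties.
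\end{proof}

\section{The Dolgopyat-type spectral estimate}\label{sec:spectral}

\subsection{Twisted transfer operators}

Fix $q=\max\{2,\delta/\eps\}$, and write $L^q=L^q(\mu)$. By \eqref{eq:conformal} and \eqref{eq:distortion}, for $\gamma\in\calH$,
\begin{equation}\label{eq:composition}
\|\one_{\Delta_\gamma}\cdot f\circ\gamma\|_{L^q}\le(c^2\lambda_\gamma/8)^{-\delta/q}\|f\|_{L^q}\le8c^{-2}\lambda_\gamma^{-\eps}\|f\|_{L^q}.
\end{equation}
The last bound holds trivially for the supremum norm too. For $u\in\Lip(\Lambda)$ and $0<r\le c/2$, put
\[
D_ru(x)=\sup_{x'\in B(x,r)\setminus\{x\}}\frac{|u(x')-u(x)|}{|x'-x|}.
\]
This function is lower semicontinuous, hence Borel. For fixed $r$, the norm $|u|_\infty+|D_ru|_\infty$ is equivalent to $\|u\|_{\Lip}$. We also have
\begin{equation}\label{eq:pointwise}
|u(x)|\le|u(x')|+rD_ru(x')\qquad\text{for }x'\in B(x,r).
\end{equation}

\begin{lem}[Lasota--Yorke inequality]\label{lem:LY}
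The operators $L_s$, $|\sigma|<\eps$, form a holomorphic family on $\Lip(\Lambda)$, and $|L_su|_\infty\ll|u|_\infty$. There is $C_0$, independent of $s$ and of $r\in(0,c/2]$, such that
\[
\|D_rL_su\|\le\tfrac12\|D_ru\|+C_0|b|\,\|u\|+C_0|u|_\infty ,
\]
where $\|\cdot\|$ is either $\|\cdot\|_{L^q}$ or $|\cdot|_\infty$.
\end{lem}

\begin{proof}
Put $W_\gamma=\omega_\gamma|\gamma'|^{\delta+\sigma}$. By \eqref{eq:distortion} and \eqref{eq:product},
\[
0\le W_\gamma\le\lambda_\gamma^{\delta-\eps}\one_{\Delta_\gamma},\qquad
\|W_\gamma\|_{\Lip}\ll\|\omega_\gamma\|_{\Lip}\lambda_\gamma^{\delta-\eps}.
\]
With $z=|\gamma'|^{ib}u\circ\gamma$, write the increment of $W_\gamma z$ from $x$ to $x'$ as
\[
(W_\gamma(x')-W_\gamma(x))\,z(x')+W_\gamma(x)\,(z(x')-z(x)).
\]
The second term vanishes unless $x\in\Delta_\gamma$, and in that case \eqref{eq:distortion} applies. Hence
\[
D_r(W_\gamma z)\le\|W_\gamma\|_{\Lip}|u|_\infty+\frac{4|b|}{c}\,W_\gamma\cdot|u|\circ\gamma+\lambda_\gamma W_\gamma\cdot(D_ru)\circ\gamma .
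\]
Take norms, use \eqref{eq:composition}, and sum over $\gamma$. The first two terms are summable by Proposition~\ref{prop:partition}(4). The coefficient of $\|D_ru\|$ is at most $8c^{-2}\sum_\gamma\lambda_\gamma^{\delta+1-2\eps}\le1/2$ by Proposition~\ref{prop:partition}(3).

The same bounds show that $|L_su|_\infty\ll|u|_\infty$, and that the series defining $L_s$ converges in operator norm, locally uniformly in $s$. Each of its terms is entire, so $L_s$ is holomorphic.
\end{proof}

\begin{lem}\label{lem:density}
There is a strictly positive $h\in\Lip(\Lambda)$ with $L_0h=h$.
\end{lem}

\begin{proof}
Fix $r\le c/2$ with $C_0r\le1/4$. Averaging \eqref{eq:pointwise} over $x'$ gives $|u|_\infty\le r|D_ru|_\infty+C\|u\|_{L^1}$. So Lemma~\ref{lem:LY} gives
\[
|D_rL_0u|_\infty\le\tfrac34|D_ru|_\infty+C_0C\|u\|_{L^1}.
\]
By \eqref{eq:dual}, $\|L_0^n1\|_{L^1}=1$, so the functions $L_0^n1$ are bounded in $\Lip(\Lambda)$. A subsequence of their Ces\`aro averages converges uniformly to a Lipschitz function $h\ge0$ with $L_0h=h$ and $\int h\dd\mu=1$.

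Let $x\in\Lambda$. Orbits in $\Lambda$ are dense and $\operatorname{diam}\Lambda>2c$. So there is a loxodromic $g\in\Gamma$ whose repelling fixed point $g^-$ satisfies $|x-g^-|>c$. There is also $g_0\in\Gamma$ with $h(g_0g^+)>0$, where $g^+$ is the attracting fixed point. For $\gamma=g_0g^n$ we have $a_\gamma\to g^-$ and $\gamma x\to g_0g^+$ as $n\to\infty$. For large $n$, Proposition~\ref{prop:partition}(2) then gives $h(x)\ge\omega_\gamma(x)|\gamma'(x)|^\delta h(\gamma x)>0$.
\end{proof}

\subsection{Convexity and cancellation}

From now on $|b|\ge1$, and we set
\[
r=\frac{c}{4|b|},\qquad\|u\|_b=\|u\|_{L^q}+r\|D_ru\|_{L^q}.
\]
Take the $L^q$ norm of \eqref{eq:pointwise} over $x'\in B(x,r)$. Since $\mu(B(x,r))\gg r^{2\delta}$ and $2\delta/q\le1/2$, we obtain
\begin{equation}\label{eq:morrey}
|u|_\infty\ll r^{-1/2}\|u\|_b .
\end{equation}
For $\gamma\in\calH$, we measure the failure of the equation $f=|\gamma'|^{ib}f\circ\gamma$ by
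\[
E_\gamma f(x)=\one_{|x-a_\gamma|\ge2c}\,\big|f(x)-|\gamma'(x)|^{ib}f(\gamma x)\big| .
\]
The first lemma shows that an approximate fixed point of $L_{ib}$ nearly solves each of these equations. The second shows that they cannot all be nearly solved.

\begin{lem}[Convexity]\label{lem:convexity}
For each $\gamma\in\calH$ there is $C_\gamma$, independent of $b$, such that every $u\in\Lip(\Lambda)$ with $\|u\|_{L^q}\le1$ satisfies
\[
\|E_\gamma(u/h)\|_{L^q}\le C_\gamma\|u-L_{ib}u\|_{L^q}^{1/q}.
\]
\end{lem}

\begin{proof}
Put $f=u/h$, $f_1=(L_{ib}u)/h$ and $\nu=h\mu$. Put also
\[
z_\gamma=|\gamma'|^{ib}f\circ\gamma,\qquad w_\gamma=\omega_\gamma|\gamma'|^\delta\,\frac{h\circ\gamma}{h}.
\]
Then $\sum_\gamma w_\gamma=1$ and $\sum_\gamma w_\gamma z_\gamma=f_1$. As $q\ge2$, Clarkson's inequality for complex numbers gives
\[
\Big|\frac{z_\gamma+f_1}2\Big|^q+\Big|\frac{z_\gamma-f_1}2\Big|^q\le\frac{|z_\gamma|^q+|f_1|^q}2 .
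\]
Average this with the weights $w_\gamma$. By Jensen's inequality, the average of the first term is at least $|f_1|^q$. Hence
\[
2^{1-q}\sum_\gamma w_\gamma|z_\gamma-f_1|^q\le h^{-1}L_0(h|f|^q)-|f_1|^q .
\]
Integrate against $\nu$ and use \eqref{eq:dual}. We find that $\|f_1\|_{L^q(\nu)}\le\|f\|_{L^q(\nu)}\ll1$, and that
\[
\int w_\gamma|z_\gamma-f_1|^q\dd\nu\ll\|f\|^q_{L^q(\nu)}-\|f_1\|^q_{L^q(\nu)}\ll\|f-f_1\|_{L^q}
\]
for each $\gamma$. By Proposition~\ref{prop:partition}(2), $w_\gamma$ has a positive lower bound on the compact set $\{x\in\Lambda:|x-a_\gamma|\ge2c\}$. The lemma now follows from the triangle inequality, since $\|f-f_1\|_{L^q}\asymp\|u-L_{ib}u\|_{L^q}\ll1$.
\end{proof}

\begin{lem}[Cancellation]\label{lem:cancellation}
Let $\lambda$ be so small that $F_\lambda\subset\calH$. Then every $f\in\Lip(\Lambda)$ satisfies
\[
\|f\|_{L^q}\ll\sum_{\gamma\in F_\lambda}\|E_\gamma f\|_{L^q}+\lambda^{1/2}\,r\|D_rf\|_{L^q},
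\]
with an implied constant independent of $b$ and $\lambda$.
\end{lem}

\begin{proof}
Put
\[
E=\sum_{\gamma\in F_\lambda}E_\gamma f,\qquad
G=\sum_{\gamma\in F_\lambda}\lambda_\gamma r\,\one_{\Delta_\gamma}\cdot(D_rf)\circ\gamma .
\]
By \eqref{eq:composition} and $\#F_\lambda\le N$, we have $\|G\|_{L^q}\ll\lambda^{1/2}r\|D_rf\|_{L^q}$.

By Lemma~\ref{lem:balls}, there is $\kappa\in(0,1)$, independent of $x\in\Lambda$ and $r$, such that the annulus $B(x,r)\setminus B(x,\kappa r)$ carries at least half the mass of $B(x,r)$. Let $x'$ lie in this annulus. Take $\gamma_1,\gamma_2$ from Lemma~\ref{lem:uni}, and write $\theta_j=\theta_{\gamma_j}(x,x')$. Both $x$ and $x'$ are at distance at least $2c$ from $a_{\gamma_j}$. So, for $j=1,2$,
\begin{align*}
|f(x')-e^{ib\theta_j}f(x)|
&\le E_{\gamma_j}f(x')+E_{\gamma_j}f(x)+|f(\gamma_jx')-f(\gamma_jx)|\\
&\le E(x')+E(x)+G(x).
\end{align*}
On the other hand, Lemma~\ref{lem:uni} and \eqref{eq:distortion} give
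\[
c_1\kappa c/4\le|b\theta_1-b\theta_2|\le8|b|r/c=2 .
\]
Thus $|e^{ib\theta_1}-e^{ib\theta_2}|\gg1$, and comparing $j=1$ with $j=2$ yields $|f(x)|\ll E(x')+E(x)+G(x)$. Average over $x'$ in the annulus:
\[
|f(x)|\ll\bar E(x)+E(x)+G(x),\qquad\text{where}\quad
\bar E(x)=\frac1{\mu(B(x,r))}\int_{B(x,r)}E\dd\mu .
\]
It remains to check that $\|\bar E\|_{L^q}\ll\|E\|_{L^q}$. If $|x-x'|<r$, then $\mu(B(x',r))\le\mu(B(x,2r))\ll\mu(B(x,r))$ by Lemma~\ref{lem:balls}. So Jensen's inequality gives
\[
\int\bar E^q\dd\mu\ll\iint_{|x-x'|<r}\frac{E(x')^q}{\mu(B(x',r))}\dd\mu(x)\dd\mu(x')=\int E^q\dd\mu .\qedhere
\]
\end{proof}

\subsection{Proof of the resolvent estimate}

\begin{prop}\label{prop:apriori}
There are $\eta_1\in(0,\eps)$ and $b_0\ge1$ such that, for $|\sigma|\le\eta_1$, $|b|\ge b_0$ and $u\in\Lip(\Lambda)$,
\[
\|u\|_b\ll\|u-L_su\|_b .
\]
\end{prop}

\begin{proof}
Otherwise there is a sequence of pairs $(s,u)$ with
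\[
\sigma\to0,\qquad|b|\to\infty,\qquad\|u\|_b=1,\qquad\|u-L_su\|_b\to0 .
\]
All limits below are taken along this sequence. By \eqref{eq:morrey}, $r|u|_\infty\to0$. Since $r|b|=c/4$, Lemma~\ref{lem:LY} gives
\[
r\|D_ru\|_{L^q}\le\tfrac12r\|D_ru\|_{L^q}+C_0\|u\|_{L^q}+o(1).
\]
Hence $1=\|u\|_b\le(1+2C_0)\|u\|_{L^q}+o(1)$. The function $f=u/h$ satisfies $D_rf\ll D_ru+|u|$, so
\begin{equation}\label{eq:lower}
\liminf\|f\|_{L^q}>0,\qquad r\|D_rf\|_{L^q}\ll1 .
\end{equation}

Next, by \eqref{eq:composition},
\[
\|L_su-L_{ib}u\|_{L^q}\ll\sum_{\gamma\in\calH}|\omega_\gamma|_\infty\,\lambda_\gamma^{-\eps}\,\sup_{\Delta_\gamma}\big||\gamma'|^{\delta+\sigma}-|\gamma'|^\delta\big| .
\]
Each term tends to $0$ and is at most $|\omega_\gamma|_\infty\lambda_\gamma^{\delta-2\eps}$. By dominated convergence, $\|u-L_{ib}u\|_{L^q}\to0$. Lemma~\ref{lem:convexity} then gives $\|E_\gamma f\|_{L^q}\to0$ for every fixed $\gamma\in\calH$. For each fixed small $\lambda$, the set $F_\lambda$ is finite, so Lemma~\ref{lem:cancellation} gives $\limsup\|f\|_{L^q}\ll\lambda^{1/2}$. Letting $\lambda\to0$ contradicts \eqref{eq:lower}.
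\end{proof}

We quote two results from functional analysis.
\begin{itemize}
\item \emph{Hennion's theorem} \cite{Hen}. Let $L$ be a bounded operator on a Banach space whose unit ball is totally bounded for a weaker norm $|\cdot|$. If $\|L^nu\|\le2^{-n}\|u\|+C_n|u|$ for all $n$ and $u$, then the essential spectral radius of $L$ is at most $1/2$. In particular, $1-L$ is Fredholm of index zero.
\item \emph{The analytic Fredholm theorem} \cite[Appendix C]{DZ}. If a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$ is invertible at one point, then its inverse is meromorphic on that set.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Give $\Lip(\Lambda)$ the equivalent norm $|u|_\infty+|D_{c/2}u|_\infty$, and take $|\cdot|_\infty$ as the weaker norm. Iterating Lemma~\ref{lem:LY} gives the hypothesis of Hennion's theorem. So $1-L_s$ is Fredholm of index zero for $|\sigma|<\eps$.

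For $|\sigma|\le\eta_1$ and $|b|\ge b_0$, the operator $1-L_s$ is injective by Proposition~\ref{prop:apriori}, and hence invertible. By \eqref{eq:morrey} and the same proposition,
\[
|(1-L_s)^{-1}u|_\infty\ll|b|^{1/2}\|u\|_b\le|b|^{1/2}\|u\|_{\Lip}.
\]
By the analytic Fredholm theorem, $(1-L_s)^{-1}$ is meromorphic in $|\sigma|<\eps$. Its poles with $|\sigma|\le\eta_1$ lie in the compact rectangle $|b|\le b_0$, so there are finitely many. Choose $\eta_0\in(0,\eta_1]$ so that none of them has $0<|\sigma|\le\eta_0$. On the two segments $|\sigma|=\eta_0$, $|b|\le b_0$, the required bound holds by compactness.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
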